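\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wt}{\widetilde}

\title{Farthest faces and the dimension of\\ hyperbolic Coxeter polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We show that a hyperbolic Coxeter polytope of finite volume has
dimension at most $48$, and at most nine if it has no finite vertex.
The best general bound so far was $57$. We also give an example with no
finite vertex in dimension six. The proofs examine a face farthest
from an interior point. The first of them reduces the problem to the
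known bound for compact polytopes.
\end{abstract}

\section{Introduction}

Kolpakov~\cite{K1} proved that a right-angled hyperbolic polytope of
finite volume has dimension at most eight, and at most four if it is
\emph{entirely ideal}, that is, has no finite vertex. We treat both
questions for all Coxeter polytopes, whose dihedral angles are
arbitrary submultiples of $\pi$.

Here the bound $995$ of Prokhorov~\cite{Pro} and Khovanskii~\cite{Kho}
was recently lowered to $81$ by Guo and Zheng~\cite{GZ}, and then to
$57$ by Kolpakov~\cite{K2}. These proofs count weighted incidences of
faces. Felikson and Tumarkin~\cite{FT} bounded the dimension of
\emph{simple} entirely ideal Coxeter polytopes by eight. Without
simplicity, we know of no earlier bound below $57$ for that class.
All polytopes below are finite-sided and of finite volume.

\begin{theorem}[General case]\label{thm:general}
If $P\subset\HH^n$ is a Coxeter polytope, then $n\le48$.
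\end{theorem}

\begin{theorem}[Ideal case]\label{thm:ideal}
If $P\subset\HH^n$ is an entirely ideal Coxeter polytope, then
$n\le9$. Such a polytope exists for $n=6$.
\end{theorem}

We do not determine the optimal bounds. In view of Borcherds'
example~\cite{B87}, the largest dimension lies between $21$ and $48$
in general. It lies between six and nine in the ideal case.

\subsection{Outline of the proofs}
For Theorem~\ref{thm:general}, we fix an interior point and take the
farthest face whose diagram belongs to a short list
(Section~\ref{sec:small}). We then pass to a subface of small
codimension. If $n\ge49$, this subface has no cusp, since a distant
corner of the cusp section would supply a farther face from the list
(Section~\ref{sec:cusp}). It therefore contains a compact Coxeter face
of codimension at most $31$, unless its diagram extends to a chain
$A_{31}$. Such a chain forces two walls to be too far apart
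(Section~\ref{sec:chain}). The compact bound finishes the proof.

For Theorem~\ref{thm:ideal}, we take a farthest edge. Each component
of its diagram takes up a definite part of the squared length of a
vector shorter than one (Section~\ref{sec:ideal}).

\subsection{Previous work}
The use of a farthest wall comes from~\cite{K1}. Splitting a short
vector among the components of a diagram is the method applied
in~\cite{K2} to a farthest vertex of a compact polytope. Our cusp
estimate is modelled on the Weyl vector computations for the Leech
lattice in~\cite{Con,B87}. We quote three results.

\begin{proposition}[{\cite[Theorem~1.1]{K2}}]\label{prop:17}
A compact hyperbolic Coxeter polytope has dimension at most $17$.
\end{proposition}

\begin{proposition}[Borcherds, Allcock~\cite{B98,All}]\label{prop:face}
A face of a Coxeter polytope is itself a Coxeter polytope if its
elliptic diagram has no component of type $A_m$ or $D_5$.
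\end{proposition}

\begin{proposition}[Worley~\cite{Wor}]\label{prop:E6}
All vertices of the Voronoi cell of the lattice $E_6^*$ have squared
length $2/3$. Its facets correspond to the $54$ lattice vectors of
squared length $4/3$ and the $72$ of squared length $2$.
\end{proposition}

The first two enter only Theorem~\ref{thm:general}, and the third
enters only the example. Proposition~\ref{prop:17} is the only
computer-assisted input.

We follow~\cite{Vin} for Coxeter diagrams and~\cite{Bou} for the
coordinates of Euclidean Coxeter simplices. A wall, its outward unit
normal and its node are denoted by the same letter. For distinct
walls, the \emph{weight} $b(r,s)=-\ip rs$ is $0$, or $\cos(\pi/m)$
with \emph{label} $m\ge3$, or at least $1$. The walls are
\emph{joined} if the weight is positive, and \emph{simply joined} if
it is $1/2$. Elliptic subdiagrams $K$ correspond to the faces $F_K$
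that meet $\HH^n$. Ideal vertices correspond to unions of affine
diagrams of total rank $n-1$. We write $K+r$ and $K-r$ for adding and
deleting a node.

\section{A farthest small face}\label{sec:small}

Fix an interior point $q$ of $P$, with $\ip qq=-1$, and let
$t_r=-\ip qr>0$ be the \emph{height} of the wall $r$. For elliptic
$K$, let $D(K)$ be the length of the projection of $q$ to the span of
$K$. This is the hyperbolic sine of the distance from $q$ to
$K^\perp$, and $D(\{r\})=t_r$.

Suppose that $T+r$ is elliptic. Let $G_T$ be the Gram matrix of $T$,
and put $b=(b(r,j))_{j\in T}$ and $\gamma^T=G_T^{-1}b$. The vector
$r+\sum\gamma^T_jj$ is orthogonal to $T$. Its length
$\rho=\rho(T+r,r)$ satisfies $\rho^2=1-b\cdot\gamma^T$, and
\[
 D(T+r)^2=D(T)^2+\rho^{-2}\Bigl(t_r+\sum_{j\in T}\gamma^T_jt_j\Bigr)^2 .
\]
The Neumann series for $G_T^{-1}$ shows that $\gamma^T$ is nonnegative
and increases with $T$. So $D$ is strictly increasing, and
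\begin{equation}\label{eq:mono}
 t_r+\sum_{j\in T}\gamma_j^Tt_j\le\rho(K,r)\,D(K)
 \qquad\text{if }T+r\subset K .
\end{equation}

Call a subdiagram \emph{small} if its type is one of
\[
 A_1,\quad I_2(m)\ (m\ge4),\quad B_3,\quad H_3,\quad D_4,\quad D_6,
 \quad E_6,\quad E_7 .
\]
Choose a small $J_0$ with $D(J_0)$ maximal. Let $J\supset J_0$ be
maximal among the elliptic diagrams that consist of $J_0$ and some of
its neighbours. Then $J$ is connected. An elliptic tree has at most
three leaves, so $|J|\le10$. By construction,
\begin{equation}\label{eq:sat}
 \text{if $r\notin J$ and $J+r$ is elliptic, then $r$ is orthogonal to $J_0$.}
\end{equation}

\section{Excluding cusps}\label{sec:cusp}

\begin{proposition}\label{prop:compact}
If $n\ge49$, then $F_J$ is compact.
\end{proposition}

Assume throughout this section that $n\ge49$ and that $F_J$ has an
ideal vertex. Place it at $\infty$ in the upper half-space, and write
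$q=(p,y)$ with $p\in\RR^{n-1}$. The vertical walls bound a product
$X=X_1\times\dots\times X_k$ of Euclidean Coxeter simplices, of
dimensions $m_i$. We identify each factor with its affine diagram, and
write $c_j$ for the vertex opposite the node $j$. Number the factors
so that $J\subset X_1$. Put $m_1'=\max(m_1-8,0)$, and $m_i'=m_i$ for
$i>1$. Then
\begin{equation}\label{eq:40}
 \sum m_i'\ge40 .
\end{equation}
Let $\Lambda\subset\RR^{n-1}$ be the intersection of the walls of
$J_0$. The distance from $p$ to $\Lambda$ is $d=yD(J_0)$.

\subsection{The basic inequality}
Let $r$ be a nonvertical wall orthogonal to $J_0$. Rescale so that $r$
is a hemisphere of radius $2$, with centre $z=(z_i)$. Then $z\in X$,
and its distance from a vertical wall $j$ is $2b_j$, where
$b_j=b(r,j)$. In particular $z\in\Lambda$. If $a_j$ is the altitude
from $c_j$, then $z_i$ is the convex combination
\begin{equation}\label{eq:bary}
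 z_i=\sum_{j\in X_i}\frac{2b_j}{a_j}\,c_j .
\end{equation}
For a set $T$ of vertical walls with $T+r$ elliptic, let $z^T$ be the
projection of $z$ to their intersection. Put
\[
 E_i(T)=|p_i-z^T_i|^2+|z_i-z^T_i|^2,
 \qquad\text{with $d^2$ subtracted when $i=1$.}
\]
This number depends only on $T\cap X_i$.

\begin{lemma}\label{lem:basic}
If $K\supset T+r$ is small and $K-r$ consists of vertical walls, then
$\sum_iE_i(T)<4+4\rho^2$, where $\rho=\rho(K,r)$.
\end{lemma}
\begin{proof}
We have $4yt_r=|p-z|^2+y^2-4$. If $n_j$ is the inward Euclidean unit
normal of $j$, then $z-z^T=2\sum\gamma_j^Tn_j$ and
$yt_j=(p-z^T)\cdot n_j$. Hence
\[
 4y\Bigl(t_r+\sum\gamma^T_jt_j\Bigr)=|p-z^T|^2+|z-z^T|^2+y^2-4 .
\]
By~\eqref{eq:mono} and the choice of $J_0$, this is at most $4\rho d$.
Finally $4\rho d\le d^2+4\rho^2$.
\end{proof}

\subsection{A distant corner}
We choose a vertex $c$ in each factor. The choice depends on $p$ and
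not on $r$.

Call a factor \emph{classical} if it has type $\wt A_m$, $\wt B_m$,
$\wt C_m$ or $\wt D_m$. We attach a length $A$ to it, and describe it
in units in which $A^2=1/2$. For a cycle $\wt A_m$, including
$\wt A_1$, all altitudes equal $A$, and
$|c_0-c_j|^2=j(m+1-j)/(m+1)$. In the other three types
\[
 c_j=\tfrac12(e_1+\dots+e_j),\qquad 0\le j\le m,
\]
except that $c_1=e_1$ if the first end of the diagram is forked, and
$c_{m-1}=c_m-e_m$ if the last end is forked. The leaves of a fork have
altitude $A$, and all other altitudes are at most $A/\sqrt2$.

In a classical factor we take a pair of vertices and an integer
$\ell$. For a cycle, the pair is $\lfloor(m+1)/2\rfloor$ steps apart.
Otherwise it is $c_0,c_m$. In both cases $\ell=m$. The factor $X_1$
needs separate rules.
\begin{itemize}
\item If $m_1\le8$, whatever the type, let $c$ be opposite any node
outside $J$.
\item If $m_1\ge9$ and $X_1$ is a cycle, then $J_0$ is one node and
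$J$ has at most three consecutive nodes. Take the pair opposite nodes
outside $J$.
\item In the remaining case, keep the pair $c_0,c_m$ if $J_0=\{a\}$
with $4\le a\le m-4$. If not, then after reversing the diagram if
necessary, $J_0\subset\{0,\dots,5\}$ and $J\subset\{0,\dots,6\}$. Use
the pair $c_7,c_m$, with $\ell=m-7$.
\end{itemize}
Name the pair $c,c'$ so that $|p_i-c|\ge|p_i-c'|$, and put
$\theta(w)=(w-c)\cdot(c'-c)/|c'-c|^2$. Since $\theta(p_i)\ge1/2$,
\begin{equation}\label{eq:two}
 |p_i-w|^2\ge|c-c'|^2\bigl(\tfrac14-\theta(w)\bigr),
 \qquad |c-c'|^2\ge\tfrac12\ell A^2 .
\end{equation}
If $i=1$ and $w$ lies on the walls of $J_0$, then $d^2$ may be
subtracted from $|p_i-w|^2$ in~\eqref{eq:two}. To see this, replace
$p$ by its projection to $\Lambda$.

In a nonclassical factor $X_i$, $i>1$, we choose a leaf $j$ and
$c=c_j$ with
\begin{equation}\label{eq:exc}
 |p_i-c_j|^2\ge m_ia_j^2/8 .
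\end{equation}
For $\wt G_2$ and $\wt F_4$, the squared distance between the two leaf
vertices is at least $m_i/2$ times the largest squared altitude, so the
farther one works. For the three leaves of $\wt E_m$ and any positive
$\lambda_j$,
\[
 \max_j\frac{|p_i-c_j|^2}{a_j^2}\ge
 \frac{\sum_{j<l}\lambda_j\lambda_l|c_j-c_l|^2}
      {(\sum\lambda_j)(\sum\lambda_ja_j^2)} .
\]
The following data give~\eqref{eq:exc}. The distances are listed in
the order $12$, $13$, $23$.
\[
\begin{array}{c|c|c|c|c}
 &a_j&|c_j-c_l|^2&\lambda_j&\text{right side}\\\hline
 \wt E_6&1,\,1,\,1&8/3,\ 8/3,\ 8/3&1,1,1&8/9\\
 \wt E_7&1,\,1,\,1/2&3,\ 7/4,\ 7/4&1,1,2&1\\
 \wt E_8&1,\,1/2,\,1/3&2,\ 16/9,\ 4/9&1,2,2&168/155
\end{array}
\]

The chosen vertices define a vertical edge of $F_J$. Let $I\supset J$
be its diagram. For $i>1$, the diagram $I\cap X_i$ is connected. Choose
a wall $r\notin I$ through the lower endpoint of this edge, with $J+r$
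elliptic. At a finite endpoint there is one choice. At an ideal
endpoint there is one wall outside $I$ in each affine component. Such
a wall is unsuitable only if its component is $J+r$, so a suitable one
exists. Thus $I+r$ is positive semidefinite, and $r$ is orthogonal to
$J_0$ by~\eqref{eq:sat}.

If possible, we take $r$ not parallel to a wall of $I$. When this is
impossible, $I$ consists of $J$ and isolated nodes. Hence
\begin{equation}\label{eq:par}
 \text{if $r$ is parallel to a wall of $I$, every $X_i$ with $i>1$ has type $\wt A_1$.}
\end{equation}

\subsection{The contribution of one factor}
By~\eqref{eq:bary}, $r$ is joined to every factor. Let $\beta_i$ be
the least positive weight $b_j$ with $j\in X_i$. In a classical
factor, $A\ge2\sum b_j\ge2\beta_i\ge1$.

Call $X_i$ \emph{tight} if $m_i\ge9$ and $A=1$. This means that $r$ is
joined to just one node of $X_i$, that it is simply joined, and that
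this node lies on a cycle or is a leaf of a fork. Every other factor
with $m_i\ge9$ has $A\ge\sqrt2$. A tight cycle is \emph{skew} if the
joined node is two steps from the node opposite $c$.

\begin{lemma}\label{lem:factor}
Always $E_i(\emptyset)\ge0$. If $m_i'\ge9$ and $X_i$ is not skew, then
\begin{equation}\label{eq:big}
 E_i(\emptyset)\ge(m_i'-8)A^2/8 .
\end{equation}
Each factor can be assigned one of the following kinds.
\begin{enumerate}
\item[(a)] $E_i(\emptyset)\ge m_i'\beta_i^2/2$.
\item[(b)] Some $j_i\in I\cap X_i$ is joined to $r$. If $b_{j_i}<1$,
then $E_i(\{j_i\})\ge\max(1,m_i'/8)$. If $j_i$ is isolated in $I$,
then $m_i'=1$.
\item[(c)] $X_i$ is skew, $r$ is joined to no other node of $I$, and
$E_i(T_i)\ge m_i'/8$, where $T_i$ consists of the joined node and its
two neighbours in $X_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Nonnegativity holds because $z\in\Lambda$. We use the following
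consequence of the classification of elliptic and affine diagrams.
Consider a component of $I$ of rank at least nine. In type $B$ or $D$,
the wall $r$ can be joined only to the first or second node of its
long arm. In type $A$, it can be joined only to end nodes or to one
second node. If it is joined to such a second node, then it is simply
joined, and it is joined to nothing else in $I$.

Let $\ell\ge9$. Outside the cycle case, the coordinates give
$\theta(c_j)\le2/\ell$ for every node $j\in X_i$ joined to $r$. Note
here that $\theta(c_j)=0$ for $j\le7$ when $c=c_7$. In a cycle,
$\theta(c_j)\le2/m$ one step from $c$, and $\theta(c_j)\le4/m$ two
steps from $c$. If $r$ is joined to a node two steps away and the
cycle is not skew, then $c$ has coefficient at least $1/2$
in~\eqref{eq:bary}. So $\theta(z_i)\le2/\ell$ unless $X_i$ is skew,
and~\eqref{eq:two} gives
\begin{equation}\label{eq:ell}
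 E_i(\emptyset)\ge(\ell-8)A^2/8 .
\end{equation}
Since $\ell\ge m_i'$, this proves~\eqref{eq:big}.

A skew factor has $\theta(z_i)\le4/m_i$ and
$|z_i-z_i^{T_i}|^2=2$. The walls of $T_i$ contain $c$ and $c'$, so
projecting to them preserves $\theta$. If $i=1$, the single node of
$J_0$ is at least three steps from the joined node. Otherwise it would
lie in a diagram $E_6$ formed by $r$ and five consecutive nodes,
against the maximality of $D(J_0)$. So the projection stays in
$\Lambda$. Thus $E_i(T_i)\ge2+\max(0,(m_i-16)/8)$, which gives~(c).

Now let $X_i$ not be skew. Kind~(a) holds in each of these cases.
\begin{itemize}
\item $i>1$ and $r$ is orthogonal to $I\cap X_i$. Then $z_i=c$, whose
altitude is $2\beta_i$; use~\eqref{eq:two} or~\eqref{eq:exc}.
\item $i=1$ and $m_1\le8$, since $m_1'=0$.
\item $i=1$, $m_1\ge9$ and $X_1$ is a cycle, by~\eqref{eq:ell}.
\item $i=1$, $m_1\ge9$ and $\theta(z_1)=0$, by~\eqref{eq:two}.
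\end{itemize}
In all other cases choose $j_i\in I\cap X_i$ joined to $r$. For $i=1$
choose it with $\theta(c_{j_1})>0$. Then $j_1\ge8$ if $c=c_7$, and
$j_1$ is within two steps of the end if $c$ is $c_0$ or $c_m$. So
$j_1$ is not adjacent to $J_0$, and projecting to it keeps $z$ in
$\Lambda$.

The projection moves $z_i$ by $2b_{j_i}\ge1$, so $E_i(\{j_i\})\ge1$.
If $m_i'\ge9$, it also preserves $\theta$, and
$E_i(\{j_i\})\ge1+(m_i'-8)/8$. Finally, $j_i$ is isolated in $I$ only
if $m_i=1$, or if $i=1$, $c=c_7$ and $m_1=9$. This gives~(b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
If some factor has kind~(c), all others have kind~(a), and we put
$T=T_i$. Otherwise consider the star formed by $r$ and the nodes
$j_i$. If it is elliptic, let $T$ be the set of all $j_i$.

If the star is not elliptic, it is an affine component of $I+r$, of
type $\wt D_4$, $\wt B_3$, $\wt G_2$, $\wt C_2$ or $\wt A_1$. All its
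factors then have $m_i'=1$. Let $T$ consist of all the $j_i$ except
one of least weight. The omitted factor falls short of $m_i'/8$ by at
most $1/8$. Any node of $T$ makes up for this, since its factor
contributes at least $1$. If $T$ is empty, then by~\eqref{eq:par}
there is another factor $\wt A_1$. It contributes at least
$A^2/4\ge1/4$, which also makes up for the shortfall.

In every case $\sum E_i(T)\ge\sum m_i'/8\ge5$. By
Lemma~\ref{lem:basic},
\begin{equation}\label{eq:noK}
 \text{no small $K\supset T+r$ with $K-r$ vertical has $\rho(K,r)^2\le1/4$.}
\end{equation}

Suppose that no factor has kind~(c). Put $\sigma=\sum_{j\in T}b_j^2<1$.
Let $N$ be the number of factors that miss $T$ and contain a node
simply joined to $r$. Adding one such node to the star $T+r$ raises
$\sigma$ by $1/4$. A star with $3/4\le\sigma<1$ has type $D_4$, $B_3$,
$H_3$ or $I_2(m)$ with $m\ge6$, and has $\rho^2=1-\sigma$.
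So~\eqref{eq:noK} implies
\begin{equation}\label{eq:sigma}
 \sigma+N/4<3/4 .
\end{equation}

Next we show that no factor is tight. Suppose that $X_i$ is tight.
By~(c) or by~\eqref{eq:sigma}, the set $T\setminus X_i$ is empty or is
one node $j'$ simply joined to $r$. Form $K$ from $r$, from $j'$ if it
exists, and from the following part of $X_i$.
\[
\begin{array}{l|l|l|c|c}
 \text{joined node}&T\setminus X_i&\text{part of }X_i&K&\rho^2\\\hline
 \text{on a cycle}&\emptyset&A_5,\ r\text{ at its middle node}&E_6&1/4\\
 \text{on a cycle}&\{j'\}&A_4,\ r\text{ at its second node}&E_6&3/20\\
 \text{leaf of a fork}&\emptyset&D_6\text{ at that fork}&E_7&1/4\\
 \text{leaf of a fork}&\{j'\}&D_4\text{ at that fork}&D_6&1/4
\end{array}
\]
Each row contradicts~\eqref{eq:noK}. In particular, kind~(c) does not
occur and~\eqref{eq:sigma} holds.

Call a factor \emph{light} if it has kind~(b) or contains a node
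simply joined to $r$. By~\eqref{eq:sigma}, there are at most two light
factors if the star of the $j_i$ is elliptic or has type $\wt C_2$,
and the types $\wt D_4$, $\wt B_3$, $\wt G_2$ cannot occur. For type
$\wt A_1$ there are at most three light factors, and~\eqref{eq:par}
applies. In every case the sum of $\min(m_i',8)$ over the light
factors is at most $16$.

We now use Lemma~\ref{lem:basic} with the empty set in place of $T$.
A factor that is not light has $\beta_i\ge1/\sqrt2$, and so
$E_i(\emptyset)\ge m_i'/4$. A light factor has
$E_i(\emptyset)\ge\max(0,m_i'-8)/4$ by~\eqref{eq:big}, since it is not
tight. By~\eqref{eq:40}, $\sum E_i(\emptyset)\ge(40-16)/4=6$. Hence no
small $K\ni r$ with $K-r$ vertical has $\rho^2\le1/2$.

It follows that $r$ has no finite label $m\ge4$ with a vertical wall.
So the factors that are not light have $\beta_i\ge1$. It also follows
that a light factor with $m_i'\ge9$ has $A\ge2$. Indeed, otherwise $r$
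would be joined to just one of its nodes, and simply. As the factor is
not tight, that node lies on an edge of label $4$ or has two simply
joined neighbours. This puts $r$ in a $B_3$ or a $D_4$ with
$\rho^2=1/2$.

The estimates of the last paragraph but one therefore double, and
$\sum E_i(\emptyset)\ge12$. But Lemma~\ref{lem:basic} with $K=\{r\}$
bounds this sum by $8$.
\end{proof}

\section{Excluding a long chain}\label{sec:chain}

\begin{proposition}\label{prop:31}
If $F_J$ is compact, then it has a face of codimension at most $31$ in
$P$ that is a Coxeter polytope.
\end{proposition}
\begin{proof}
Suppose not, and let $K\supset J$ be connected and elliptic, of rank
at most $31$. Some facet of $F_K$ comes from a wall joined to $K$,
since otherwise $F_K$ would inherit its dihedral angles from $P$. So
$K$ extends to a larger connected elliptic diagram. As $D_5$ extends
only to $D_6$ or $E_6$, Proposition~\ref{prop:face} gives:
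\begin{equation}\label{eq:typeA}
 \text{every connected elliptic $K\supset J$ of rank at most $31$ has type $A$.}
\end{equation}
Thus $J_0$ is a single wall $a$, and $J$ lies in a chain $\Gamma$ of
type $A_{31}$. Number its nodes $1,\dots,31$. By~\eqref{eq:sat}, $J$
consists of $a$ and its neighbours in $\Gamma$. After reversing
$\Gamma$ if necessary, $23\notin J$. Some node of $\{9,10,11,12\}$
also lies outside $J$.

Let $\Sigma\supset\Gamma$ be the diagram of a vertex $v$, and let $j$
be either of these two nodes. The edge $\Sigma-j$ lies in $F_J$, so
its other end is a finite vertex $\Sigma-j+s$. By~\eqref{eq:sat}, $s$
is orthogonal to $a$.

\emph{The neighbours of $s$.} Both parts of $\Gamma-j$ have rank at
least eight. So, within $\Gamma$, the wall $s$ can be joined only to
the nodes $1,2,30,31$ and to the window $W=\{j-2,\dots,j+2\}$. If it
is joined to $j-2$ or $j+2$, then it is simply joined, and it is
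joined to no other node of $\Sigma-j$.

The wall $s$ is joined to some node of $W$. Otherwise $j-1$ and $j+1$
would be free ends of long arms in components of $\Sigma-j+s$ of type
$A$, $B$ or $D$. Connecting them through $j$ gives an elliptic or
affine component. Then $\Sigma+s$ would be semidefinite, although it
spans the Lorentz space.

Suppose that $s$ is joined to just one node $i\in W$, with label $3$
or $4$. Let $\Pi$ be the shortest segment of $\Gamma$ containing $J$
and $i$. Then $i$ is an end of $\Pi$, and $2\le|\Pi|\le25$. Assume
first that $s$ is joined to no other node of $\Pi$. For label $4$, the
diagram $\Pi+s$ has type $B$. For label $3$, adding also the node
beyond $i$ gives type $D$. Assume next that $s$ is joined to another
node of $\Pi$. That node belongs to $J$, and $J$ lies among the first
or last four nodes of $\Gamma$. By~\eqref{eq:typeA}, $J+s$ is a chain
ending at $s$. Adding $i$ gives type $B$ for label $4$, and adding
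$i-1,i,i+1$ gives type $D$ for label $3$. All these cases
contradict~\eqref{eq:typeA}.

Put $B=\sum_{i\in W}b(s,i)$. Let $\mu$ be the mean of $i$ for the
probability weights $b(s,i)/B$, and let $\delta$ be the mean distance
between two independent samples. Two possibilities remain.
\begin{itemize}
\item[(S)] Within $W$, the wall $s$ is joined only to $j$. Then
$B\ge\cos(\pi/5)$, $\mu=j$, $\delta=0$, and $\delta+B^{-2}<1.53$.
\item[(M)] It is joined to several nodes of $W$, spanning at most two
steps. Then $B\ge1$, $|\mu-j|\le1$, $\delta\le1$, and
$\delta+B^{-2}\le2$.
\end{itemize}

\emph{Two distant walls.} Let $s$ belong to the node in
$\{9,\dots,12\}$, and let $s'$ belong to the node $23$. Let $x,x'$ be
their projections to the span of $\Gamma'=\{3,\dots,29\}$. With the
nodes of $\Gamma'$ renumbered from $1$ to $27$, its inverse Gram matrix
has entries $i(28-k)/14$ for $i\le k$. Put $\alpha=\mu-2$,
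$\alpha'=30-\mu'$ and $g(\alpha)=\alpha(28-\alpha)/14$. Then
\[
 |x|^2=B^2\bigl(g(\alpha)-\delta\bigr),\qquad
 |x'|^2=B'^2\bigl(g(\alpha')-\delta'\bigr),\qquad
 \ip x{x'}=BB'\alpha\alpha'/14 .
\]
Both $|x|$ and $|x'|$ exceed $1$, so $s-x$ and $s'-x'$ are timelike.
Both have negative product with $v$, so they are future directed. The
reverse Cauchy--Schwarz inequality gives
\[
 -\ip s{s'}\ge BB'\left(
 \sqrt{\bigl(g(\alpha)-\delta-B^{-2}\bigr)
       \bigl(g(\alpha')-\delta'-B'^{-2}\bigr)}
 -\frac{\alpha\alpha'}{14}\right).
\]
Replace $\delta+B^{-2}$ and $\delta'+B'^{-2}$ by their upper bounds.
The bracket is then concave in each of $\alpha$ and $\alpha'$, so it
suffices to evaluate it at endpoints.
\[
\begin{array}{c|c|c|c|c}
 s,s'&\alpha&\alpha'&\text{bracket at least}&BB'\text{ at least}\\\hline
 \mathrm{S,S}&[7,10]&7&5&0.65\\
 \mathrm{S,M}&[7,10]&[6,8]&4.5&0.8\\
 \mathrm{M,S}&[6,11]&7&4.5&0.8\\
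 \mathrm{M,M}&[6,11]&[6,8]&4&1
\end{array}
\]
Thus $-\ip s{s'}>3$, and $s+s'$ is timelike of length greater than
$2$.

On the other hand, $a$ is a wall of maximal height. As in~\cite{K1},
project $q$ to it by setting $q'=(q+t_aa)/\sqrt{1+t_a^2}$. The walls
$s$ and $s'$ are orthogonal to $a$, so their heights at $q'$ are
positive and less than $1$. Hence $0<-\ip{q'}{s+s'}<2$, which
contradicts the reverse Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $n\ge49$, then Propositions~\ref{prop:compact} and~\ref{prop:31}
give a compact Coxeter polytope of dimension at least $n-31\ge18$.
Proposition~\ref{prop:17} rules this out.
\end{proof}

\section{The ideal bound from a farthest edge}\label{sec:ideal}

Let $P$ be entirely ideal. Choose an edge farthest from $q$, with
diagram $I$, and put its ends at $0$ and $\infty$ in the upper
half-space. Dilate so that $q=(u,y)$ with $|u|^2+y^2=1$. The walls of
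$I$ cut out a simplicial cone in $\RR^{n-1}$. Let $e_a$ be its unit
edge vector that lies in all walls except $a$, and put
$u_a=u\cdot e_a$. For a component $C$ of $I$, let $u_C$ be the
projection of $u$ to the span of the $e_a$ with $a\in C$. Then
\begin{equation}\label{eq:budget}
 \sum_C|u_C|^2=|u|^2<1 .
\end{equation}

The cusp section at $\infty$ has edges $[0,L_ae_a]$. Inversion in the
unit sphere fixes $q$ and the walls of $I$, and exchanges the two
cusps. It gives a second section, with edges $[0,L'_ae_a]$. The
two-face over the ray through $e_a$ is an ideal polygon. Its vertices
other than $0$ and $\infty$ run from $e_a/L'_a$ to $L_ae_a$. So
$G_a=L_aL'_a\ge1$, with equality exactly for a triangle.

Put $\Phi(w)=|u-w|^2+y^2=1-2u\cdot w+|w|^2$. The squared hyperbolic
cosine of the distance from $q$ to the geodesic $(w,\infty)$ is
$\Phi(w)/y^2$. For the geodesic $(w,w')$ it is
$\Phi(w)\Phi(w')/(y^2|w-w'|^2)$. Hence edges of $P$ of these two forms
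satisfy, respectively,
\begin{equation}\label{eq:edges}
 \Phi(w)\le1,\qquad \Phi(w)\Phi(w')\le|w-w'|^2 .
\end{equation}

\begin{lemma}\label{lem:cons}
The following hold.
\begin{enumerate}
\item[(i)] $2u_a\ge\max(L_a,L'_a)$, so $u_a^2\ge G_a/4\ge1/4$.
\item[(ii)] If $G_a>1$, then $u_a^2\ge1/G_a$, and so $u_a^2\ge1/2$.
\item[(iii)] For $a,b\in C$, we have
$|u_C|^2\ge2u_au_b/(1+e_a\cdot e_b)$.
\item[(iv)] At either cusp, each component $C$, together with one more
wall, forms a component of the affine diagram of the cusp.
\item[(v)] If the corresponding simplex has an edge of length
$\lambda$ at distance $h>0$ from $0$, then
$|u_C|\ge1-\lambda/(2h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(i) is $\Phi(L_ae_a)\le1$, used at both cusps. If $G_a>1$, the
polygon has a side $(se_a,te_a)$ with $1/L'_a\le s<t\le L_a$. We have
\[
 \Phi(se_a)\Phi(te_a)=\bigl(1-u_a(s+t)+st\bigr)^2+(1-u_a^2)(t-s)^2 .
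\]
So~\eqref{eq:edges} gives $1+st\le2u_at$. Hence
$u_a^2\ge s/t\ge1/G_a$, and~(ii) follows with~(i). For~(iii), project
$u_C$ to $e_a+e_b$.

For~(iv), suppose that the walls through $0$ of some simplex factor
split into two nonempty orthogonal sets. The projection of $u$ to this
factor is $\sum\xi_aL_ae_a$, with $\xi_a>0$ and $\sum\xi_a<1$.
Apply~(i) to a node with largest $L_a$ in either set. It shows that
the $\xi_a$ of that set sum to at least $1/2$. This cannot hold for
both sets.

For~(v), the two-face above the given edge has a side $(w,w')$ with
both ends on that edge. Now use~\eqref{eq:edges} and
$\Phi(w)\ge2|w|(1-|u_C|)$.
\end{proof}

\begin{lemma}\label{lem:cost}
Let $C$ have rank $m$. Then $|u_C|^2$ is at least $1/4$. It is at least
$1/2$ if $m\ge3$, at least $3/4$ if $m\ge7$, and at least $1$ if
$m\ge9$.
\end{lemma}
\begin{proof}
The first bound is~(i), so let $m\ge3$. By~(iv), the extra wall at
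each cusp lies on a cycle or is a leaf. Call the completion of $C$
\emph{standard} if it is the affine diagram with the same name as $C$.
The other completions are
\[
 B_m\subset\wt C_m,\quad D_m\subset\wt B_m,\quad B_4\subset\wt F_4,\quad
 A_7\subset\wt E_7,\quad D_8\subset\wt E_8,\quad A_8\subset\wt E_8 ,
\]
where $D_3=A_3$.

Suppose that one of these occurs, say at $\infty$. Let $b$ be the node
joined to the extra wall, let $L_a$ be maximal on $C$, and put
$R=L_a/L_b$. In the order listed, $R^2=m,m,4,7,8,16$, so $R^2\ge m$.
The extra wall is perpendicular to $e_b$, whence $e_a\cdot e_b=1/R$.
Also $2u_a\ge L_a$ and $2u_b\ge L'_b\ge1/L_b$. By~(iii),
\[
 |u_C|^2\ge\frac{R^2}{2(R+1)}\ge\frac m{2(\sqrt m+1)} ,
\]
which implies all three bounds.

Now let both completions be standard. For $F_4$, the simplex has an
edge with $h^2=2/3$ and $\lambda^2=1/12$. For $E_8$, it has one with
$h^2=4/5$ and $\lambda^2=1/30$. Part~(v) gives $|u_C|^2>0.67$ and
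$|u_C|^2>0.8$, respectively.

In the other types the standard completion is unique. So $L'_a$ is
proportional to $L_a$ on $C$, and $G_a$ is proportional to $L_a^2$.
These numbers are not all equal, so~(ii) gives $|u_C|^2\ge1/2$. The
ratio $\max G_a/\min G_a$ is at least $m/2$ for $B_m$ and $D_m$, and
is $3$ for $E_7$. By~(i), $|u_C|^2\ge m/8$ and $|u_C|^2\ge3/4$,
respectively.

It remains to treat $A_m$ with $m\ge7$. Here $G_k=G_1k(m+1-k)/m$ and
$e_1\cdot e_m=1/m$. If $G_1=1$, the walls of $I$ other than node $1$,
together with the two extra walls of $C$, meet at the third vertex of
a triangle. Both extra walls are simply joined to node $m$. If they
are orthogonal, the resulting diagram is elliptic. If they are joined,
it is indefinite. Neither is possible at an ideal vertex, so
$G_1=G_m>1$. Parts~(ii) and~(iii) for the end nodes, and~(i) for a
middle node, give
\[
 |u_C|^4\ge\frac{2m}{(m+1)G_1}\cdot
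 \frac{G_1\lfloor(m+1)^2/4\rfloor}{4m}
 =\frac{\lfloor(m+1)^2/4\rfloor}{2(m+1)}\ge1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
Suppose that $n\ge10$, so that $I$ has rank at least nine. If $I$ is
connected, or has at least four components, Lemma~\ref{lem:cost} gives
$|u|^2\ge1$. If it has three components, one has rank at least three,
and $|u|^2\ge\frac12+\frac14+\frac14$. If it has two, then both have
rank at least three or one has rank at least seven, and again
$|u|^2\ge1$. Every case contradicts~\eqref{eq:budget}.

For the example, take the ball of squared radius $2/3$ as the Klein
model of $\HH^6$. By Proposition~\ref{prop:E6}, the Voronoi cell of
$E_6^*$ is an entirely ideal polytope in it. The facet belonging to a
lattice vector $\lambda$ has outward Lorentz normal
$(\sqrt{3/8}\,|\lambda|^2,\lambda)$. Its square is $2/3$ when
$|\lambda|^2=4/3$, and $1/2$ when $|\lambda|^2=2$. The weights between
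distinct facets are as follows.
\[
\begin{array}{c|c|c}
 |\lambda|^2,\ |\mu|^2&\lambda\cdot\mu&\text{weight}\\\hline
 4/3,\ 4/3&2/3,\ 1/3,\ -1/3,\ -2/3,\ -4/3&0,\ 1/2,\ 3/2,\ 2,\ 3\\
 4/3,\ 2&1,\ 0,\ -1&0,\ \sqrt3,\ 2\sqrt3\\
 2,\ 2&1,\ 0,\ -1,\ -2&1,\ 3,\ 5,\ 7
\end{array}
\]
So every dihedral angle is $\pi/2$ or $\pi/3$.
\end{proof}

\end{document}
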